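\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{Staying ahead of ``The Joneses'': competition for rank on an arbitrary network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
People care about their rank among their friends. This paper analyses a game in which agents consume in order to outrank their neighbours in an arbitrary weighted network. When status is linear in rank, all equilibria yield the same cost-weighted distribution of consumption, this distribution has a decreasing step density, and equilibrium is generically unique. For linear and non-linear status, total spending is determined, up to a factor independent of the network, by how many agents must be removed to break up its cohesive groups. New links can reduce spending, but in the linear case never by more than three quarters. Letting agents drop friends who usually beat them guarantees that a fixed share of the value of status is wasted.
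\end{abstract}

\begin{quote}
\emph{``I would rather be first here than second at Rome.''}\\
\hspace*{\fill}{\footnotesize Caesar, in Plutarch's \emph{Life of Caesar}}
\end{quote}

Having the best car on the street is satisfying even if it is only slightly the best, and even if the next town has better ones. Frank (1985a) built his account of status on these two observations: what matters is \emph{rank}, and the rank that matters is \emph{local}. Theory has largely treated them separately. In models of rank, everyone is compared with everyone else. In network models, such as Langtry (2022), agents care about the size of the gap between their consumption and their friends'. The combination is difficult. Payoffs are discontinuous, pure equilibria do not exist under complete information, and actions are neither complements nor substitutes.

This paper combines them. Each agent chooses one level of consumption and gains status from every neighbour she outspends. The undirected network, its weights and the agents' costs are unrestricted. I ask what the resulting distribution of consumption looks like, and which networks make the race expensive.

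Theorem~\ref{thm:pyramid} answers the first question when status is linear in rank. Weighting agents by their costs, the distribution of consumption is the same in every equilibrium. It is a \emph{stepped pyramid}: consumption divides into finitely many tiers, and the density falls from each tier to the next. This holds on every network. For generic costs, each individual's strategy is unique too. If incomes are private and continuously distributed, there is always a unique equilibrium and it is pure.

Theorem~\ref{thm:cohesion} answers the second question, and also covers non-linear status. For equal costs and unweighted links it reads as follows. Let $\tau(k)$ be the least number of agents whose removal leaves no group in which everyone has more than $k$ friends. Then, in every equilibrium with linear status,
\[
\tfrac12\sum_{k\ge0}\tau(k)\;\le\;\text{total spending}\;\le\;13\sum_{k\ge0}\tau(k).
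\]
The same function bounds the whole distribution of consumption from above and below. It does for aggregate outcomes under rank concerns what Bonacich centrality does when agents care about gaps.

The economics differs from that of the linear network model. There, a hub with enough followers makes consumption explode. Here, total spending on a star does not depend on its size. There, a new link raises consumption. Here, it can halve spending. A flat tax whose revenue is wasted no longer helps anyone, but a small one that is rebated helps everyone.

\subsection*{Related Literature}

Rank concerns in a single population are studied by Frank (1985b), Hopkins and Kornienko (2004) and, with status linear in rank, Moldovanu, Sela and Shi (2007). The network literature uses cardinal comparisons: see Ghiglino and Goyal (2010), Immorlica et al.\ (2017), Bramoull\'e and Ghiglino (2022), Langtry (2022) and Allmis et al.\ (2026). Immorlica et al.\ also find a role for cohesive groups, which determine the highest of their many pure equilibria. My definition of cohesion is in the tradition of Seidman (1983) and Morris (2000).

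The closest work on rank in networks is Kukushkin (2020). He proves that a pure equilibrium exists when status has two levels, and shows that it can fail to exist with an intermediate level. To my knowledge there are no earlier results on uniqueness, on the distribution of consumption, or on total spending for rank competition on general networks.

The game is also an all-pay contest. On the complete network it has equally spaced prizes, as in games solved by Bulow and Levin (2006) and Xiao (2016). Uniqueness cannot be taken for granted: with a single prize, total spending can vary across equilibria (Baye, Kovenock and de Vries, 1996). Work on conflict networks typically uses smooth success functions (Xu, Zenou and Zhou, 2022). The price-setting networks of Babaioff, Lucier and Nisan (2013) have indifference conditions like those here, but lack the constant-sum structure that I use.

That structure makes the linear game strategically zero-sum, in the sense of Moulin and Vial (1978). Pavlov (2013) exploits this in all-pay auctions. Cai et al.\ (2016) show that finite zero-sum network games can be solved by linear programming and by no-regret learning, and I borrow both ideas. They also show that equilibrium payoffs in such games need not be unique. My results on uniqueness and shape need a further property, which is that rank is unchanged by increasing transformations of consumption.

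Section~\ref{sec:model} gives the model. Section~\ref{sec:eq} describes equilibrium and taxation. Section~\ref{sec:net} relates spending to the network, and Section~\ref{sec:friends} lets agents drop links. Proofs follow the references.

\section{Model}\label{sec:model}

The set of agents is $N=\{1,\dots,n\}$. The network is a symmetric matrix $w$ with $w_{ij}\ge0$ and $w_{ii}=0$. Agents $i$ and $j$ are \emph{neighbours} if $w_{ij}>0$. Write $d_i=\sum_jw_{ij}$ and $M=\sum_{i<j}w_{ij}$.

Agents simultaneously choose consumption $x_i\ge0$ at marginal cost $c_i>0$. For $S\subseteq N$, let $c(S)=\sum_{i\in S}c_i$. Let $\sigma(x,x')$ equal $1$, $\frac12$ or $0$ according as $x>x'$, $x=x'$ or $x<x'$. In the \emph{linear model},
\begin{equation}\label{eq:linear}
u_i=\sum_jw_{ij}\,\sigma(x_i,x_j)-c_ix_i .
\end{equation}
In the \emph{general model}, $u_i=V_i\big((\sigma(x_i,x_j))_{j\ne i}\big)-c_ix_i$. I assume that for some $L\ge1$, whenever $\sigma\le\sigma'$ coordinatewise,
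\begin{equation}\label{eq:slopes}
\sum_jw_{ij}(\sigma'_j-\sigma_j)\;\le\;V_i(\sigma')-V_i(\sigma)\;\le\;L\sum_jw_{ij}(\sigma'_j-\sigma_j).
\end{equation}
The linear model is the case $L=1$. Larger $L$ allows curvature in rank, aversion to coming last, and links that matter more to one side than the other. It excludes links that only one side cares about.

An equilibrium is a mixed Nash equilibrium $\mu=(\mu_1,\dots,\mu_n)$. Consumption above $Ld_i/c_i$ is strictly dominated by zero, so equilibria have bounded support. The objects of interest are
\[
\nu=\sum_ic_i\mu_i,\qquad \Phi(t)=\sum_ic_i\Pr(x_i>t),\qquad W=\sum_ic_i\E x_i=\int_0^\infty\Phi(t)\,dt .
\]
I call $\nu$ the \emph{aggregate distribution} and $W$ \emph{spending}. With unit costs, $\Phi(t)$ is the expected number of agents who consume more than $t$. In the linear model total status always equals $M$. So total utility is $M-W$, and all spending is waste.

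\medskip\noindent\textbf{Discussion.} Two features of \eqref{eq:linear} are less restrictive than they look.
\begin{itemize}
\item \textbf{No intrinsic benefit.} Suppose agents share a benefit $f(x)$ and a price $p$, and $i$ puts weight $\alpha_i$ on the weighted share of friends she outranks. This is the rank analogue of Langtry's model. It reduces to \eqref{eq:linear} with $c_i=d_i/\alpha_i$, once consumption is measured by the private surplus it sacrifices (see the proof of Proposition~\ref{prop:tax}).
\item \textbf{Complete information.} Suppose each agent has finitely many private cost types $\theta_i$, arbitrarily correlated across agents. Treat each type as an agent, with cost $c_i(\theta_i)\Pr(\theta_i)$ and weights $w_{ij}\Pr(\theta_i,\theta_j)$. This is again the linear model.
\end{itemize}

\noindent\textbf{Cohesion.} An agent who is beaten by everyone in a group stands to gain the weight of her links into it. The next definition measures how much of the network lies in groups where this gain is large for every member.

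\begin{defn}[Cohesion]
The cohesion of a non-empty group $S$ is $\kappa(S)=\min_{i\in S}\frac1{c_i}\sum_{j\in S}w_{ij}$. For $s\ge0$, let
\[
\tau(s)=\min\{c(D): D\subseteq N\text{ meets every group }S\text{ with }\kappa(S)>s\},
\]
and let $T=\int_0^\infty\tau(s)\,ds$.
\end{defn}

With unit weights and costs, $\tau(k)$ is the number of deletions needed to empty the $(k+1)$-core, and $T=\sum_{k\ge0}\tau(k)$. For instance, $\tau(0)$ is the size of a smallest vertex cover and $\tau(1)$ is the size of a smallest set meeting every cycle.

\section{Rank, Consumption and Welfare}\label{sec:eq}

\begin{rem}\label{rem:exist}
The general model has an equilibrium. In every equilibrium, neighbours tie with probability zero.
\end{rem}

If there are any links, no equilibrium is pure: the highest consumer would be strictly ahead of her neighbours and could cut back. Nevertheless the linear model makes a sharp prediction.

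\begin{thm}[The stepped pyramid]\label{thm:pyramid}
Consider the linear model with any network and any costs.
\begin{enumerate}
\item[(i)] All equilibria have the same aggregate distribution $\nu$, and so the same spending and total utility.
\item[(ii)] There are thresholds $0=t_0<t_1<\dots<t_m$, with $m<2^n$, and numbers $e_1>\dots>e_m>0$ such that $\nu$ has constant density $e_k$ on the tier $(t_{k-1},t_k)$. Its remaining mass is at zero.
\item[(iii)] There is an equilibrium in which every agent has a constant density on each tier.
\item[(iv)] For each network, the equilibrium is unique for all cost vectors outside a finite union of proper linear subspaces.
\end{enumerate}
\end{thm}

To see why the density falls, take any interval of consumption levels and the agents who land in it. Each could move to the top of the interval and win her contests within it, or move to the bottom and lose them. Every contest has one winner and one loser, so the total status available from moving up equals the total at risk from moving down. In equilibrium the total cost of moving up must therefore be at least the total saving from moving down. So average consumption lies in the lower half of every interval.

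With equal costs, part (ii) is a statement about the population distribution of consumption, and it can be tested without observing the network. The qualification in part (iv) is needed. On a star with unit weights and costs, the hub and any one leaf randomise uniformly on $[0,1]$ while the other leaves consume nothing.

The prediction survives small mistakes. Let the \emph{regret} $\eta$ of a profile be the sum over agents of the gain from an optimal deviation.

\begin{prop}\label{prop:learn}
In the linear model, a profile with bounded support, regret $\eta$ and spending $W'$ satisfies $|\sqrt{W'}-\sqrt W|\le\sqrt\eta$. As $\eta\to0$, its aggregate distribution converges weakly to $\nu$. Moreover:
\begin{enumerate}
\item[(i)] a linear programme of size polynomial in $n$ and $\max_id_i/(c_i\varepsilon)$ yields a profile with $\eta\le\varepsilon c(N)$;
\item[(ii)] if the game is repeated and each agent's average regret against constant actions has non-positive limit superior, then time-averaged spending converges to $W$.
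\end{enumerate}
\end{prop}

Mixing disappears when incomes are private, as in Hopkins and Kornienko (2004). Let agent $i$ privately observe her income percentile $\theta_i$, independent across agents and uniform on $[0,1]$. Replace $c_ix_i$ in \eqref{eq:linear} by a continuous cost $C_i(x_i,\theta_i)$. Assume that $C_i(0,\theta)=0$, that $C_i$ is strictly increasing in $x$, and that it tends to infinity with $x$ uniformly in $\theta$. Assume also that $C_i(x',\theta)-C_i(x,\theta)$ is strictly decreasing in $\theta$ for $x'>x$.

\begin{prop}\label{prop:private}
On every network, the game with private incomes has a unique Bayesian equilibrium, up to null sets of types. It is pure, and consumption is weakly increasing in income.
\end{prop}

Now return to complete information and consider taxes. If consumption has no intrinsic value, a flat tax at rate $r$ simply divides all consumption by $1+r$. It leaves every payoff unchanged and raises $rW/(1+r)$. So $W$ is also the limit of the revenue that can be raised in this way at no cost to anyone.

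To allow intrinsic value, let
\begin{equation}\label{eq:intrinsic}
u_i=f(x_i)-px_i+\frac1{c_i}\sum_jw_{ij}\,\sigma(x_i,x_j),
\end{equation}
where $f$ is continuously differentiable and strictly concave, with $f'(0)>p>f'(\infty)$. Let $v(p)=\max_x\{f(x)-px\}$.

\begin{prop}\label{prop:tax}
Under \eqref{eq:intrinsic}: (i) equilibria at different prices correspond one-to-one, with each agent's $\E u_i-v(p)$ unchanged; (ii) if there is at least one link, a small flat tax that is rebated in equal lump sums makes every agent strictly better off in the corresponding equilibrium.
\end{prop}

\noindent\textbf{Discussion.} Langtry finds that a tax can benefit sufficiently central agents even when the revenue is thrown away. Part (i) shows that this depends on agents caring about gaps. Under rank concerns, a higher price reduces quantities but leaves the utility lost in the race unchanged. The case for a tax is then that it turns part of this loss into revenue. That case holds on every network with a link.

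\section{Counting the cost: Network Structure}\label{sec:net}

The next result applies to every equilibrium of the general model.

\begin{thm}[Cohesion determines spending]\label{thm:cohesion}
For any network and any costs, every equilibrium satisfies
\begin{equation}\label{eq:main}
\tfrac12\,T\;\le\;W\;\le\;13L^2\,T .
\end{equation}
Further, for all $t\ge0$ and $s>0$,
\begin{equation}\label{eq:dist}
\tfrac12\,\tau(2t)\;\le\;\Phi(t)\;\le\;2(L+1)\,\tau(s)+2^{-\lfloor t/(2Ls)\rfloor}\,c(N).
\end{equation}
\end{thm}

The lower bounds hold because a cohesive group cannot consist entirely of low spenders: its lowest member would leapfrog the rest. So the high spenders must meet every cohesive group. The upper bounds say that this is the only source of large-scale spending. Each of the agents needed to break up the cohesive groups can draw only a limited mass of rivals upward. Competition among everyone else dies out geometrically.

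Some examples with unit weights and costs, all in the linear model, show the range of outcomes. On the complete network, everyone randomises uniformly on $[0,n-1]$ and $W=T=M$, so the whole value of status is dissipated. On a star, $W=T=1$, although the largest eigenvalue is $\sqrt{n-1}$. On any forest, $T$ is the size of a largest matching, by K\H{o}nig's theorem.

On the path $1$--$2$--$3$--$4$, agents 2 and 3 randomise uniformly on $[0,1]$ and the others consume nothing. Here $W=1$ and $T=2$, so the constant $\frac12$ in \eqref{eq:main} cannot be improved. I do not claim that the upper constant is sharp.

The last term in \eqref{eq:dist} allows for expenditure cascades (a term due to Frank, Levine and Dijk, 2014). It cannot be dropped.

\begin{rem}\label{rem:cascade}
Consider the linear model with unit weights and costs, on a rooted tree of height $k\ge1$ in which all leaves are at depth $k$ and every other agent has $2k$ children. No group has cohesion above $1$, yet there is an equilibrium in which the root always consumes at least $(k-1)/2$.
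\end{rem}

In the linear model a second statistic gives a tighter estimate. A \emph{deterrent} is an ordering $\prec$ of the agents, with random consumption levels $z_j\ge0$, such that
\begin{equation}\label{eq:deter}
\sum_{j\succ i}w_{ij}\Pr(z_j\le t)\le c_it\qquad\text{for all }i\text{ and all }t\ge0 .
\end{equation}
So nobody could finance any level of consumption from victories over those placed above her. Let $K$ be the infimum of $\sum_jc_j\E z_j$ over deterrents.

\begin{prop}\label{prop:deter}
In the linear model, $K\le W\le4K$. Hence adding or strengthening any set of links leaves spending at no less than a quarter of its previous level.
\end{prop}

\noindent\textbf{Discussion.} Links really can reduce spending. Two separate pairs, $1$--$2$ and $3$--$4$, spend $2$ in total and all payoffs are zero. Linking 2 to 3 produces the path above. Spending halves, and payoffs become $(0,1,1,0)$. Agents 2 and 3 now compete with each other, and their former rivals drop out.

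The two models also point a policy-maker to different agents. In the model of Ballester, Calv\'o-Armengol and Zenou (2006), the key players are identified from counts of walks. Here they are the sets that break up cohesive groups.

\section{Picking your rivals: Endogenous Links}\label{sec:friends}

The star shows that an imposed network can waste a vanishing share of $M$. It does so because almost all of its contests are lopsided. Let $p_{ij}=\Pr(x_i>x_j)$.

\begin{prop}\label{prop:friends}
In every equilibrium of the general model, $W\ge\sum_{i<j}w_{ij}\,p_{ij}(1-p_{ij})$.
\end{prop}

Suppose that in the linear model a link costs each side $\beta\in(0,\frac12]$ per unit of weight, net of the other benefits of friendship. Following Sadler and Golub (2021), let agents evaluate links holding strategies fixed. Then $i$ is willing to keep her link to $j$ exactly when $p_{ij}\ge\beta$. If nobody wants to drop a link, then $\beta\le p_{ij}\le1-\beta$ on every link, and so
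\[
W\ge\beta(1-\beta)M .
\]

\noindent\textbf{Discussion.} This bound applies to every pairwise stable network, whatever its size. Agents leave the contests that they usually lose, and the close contests that remain are expensive. The extreme case is the pattern of social classes in Langtry (2022), where only like agents are linked. If $d_i/c_i=d_j/c_j$ on every link, it is an equilibrium for each $i$ to randomise uniformly on $[0,d_i/c_i]$. By Theorem~\ref{thm:pyramid}, $W=M$ in every equilibrium on such a network.

\section{Conclusion}

Competition for local rank can be analysed on arbitrary undirected networks. With linear status it yields a unique aggregate distribution of consumption, always shaped like a stepped pyramid. With linear or non-linear status, the amount spent is governed by the network's cohesive groups.

Some questions remain open. I have not shown uniqueness for non-linear status, or found the best upper constants in Theorem~\ref{thm:cohesion} and Proposition~\ref{prop:deter}. Nor do the results cover one-way comparisons, such as those between a celebrity and her followers.

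\section*{References}
{\small\parindent0pt\parskip2pt
Allmis, P., M. Elliott, C. Ghiglino and A. Langtry (2026). Mobile but miserable: social comparison networks and social mobility. arXiv:2609.06841.

Athey, S. (2001). Single crossing properties and the existence of pure strategy equilibria in games of incomplete information. \emph{Econometrica} 69.

Babaioff, M., B. Lucier and N. Nisan (2013). Bertrand networks. \emph{ACM Conference on Electronic Commerce}.

Ballester, C., A. Calv\'o-Armengol and Y. Zenou (2006). Who's who in networks. Wanted: the key player. \emph{Econometrica} 74.

Baye, M., D. Kovenock and C. de Vries (1996). The all-pay auction with complete information. \emph{Economic Theory} 8.

Birnbaum, Z. and O. Klose (1957). Bounds for the variance of the Mann--Whitney statistic. \emph{Annals of Mathematical Statistics} 28.

Bramoull\'e, Y. and C. Ghiglino (2022). Loss aversion and conspicuous consumption in networks. CEPR DP17181.

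Bulow, J. and J. Levin (2006). Matching and price competition. \emph{American Economic Review} 96.

Cai, Y., O. Candogan, C. Daskalakis and C. Papadimitriou (2016). Zero-sum polymatrix games: a generalization of minmax. \emph{Mathematics of Operations Research} 41.

Dasgupta, P. and E. Maskin (1986). The existence of equilibrium in discontinuous economic games, I. \emph{Review of Economic Studies} 53.

Frank, R. (1985a). \emph{Choosing the Right Pond}. Oxford University Press.

Frank, R. (1985b). The demand for unobservable and other nonpositional goods. \emph{American Economic Review} 75.

Frank, R., A. Levine and O. Dijk (2014). Expenditure cascades. \emph{Review of Behavioral Economics} 1.

Ghiglino, C. and S. Goyal (2010). Keeping up with the neighbors: social interaction in a market economy. \emph{Journal of the European Economic Association} 8.

Hopkins, E. and T. Kornienko (2004). Running to keep in the same place: consumer choice as a game of status. \emph{American Economic Review} 94.

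Immorlica, N., R. Kranton, M. Manea and G. Stoddard (2017). Social status in networks. \emph{American Economic Journal: Microeconomics} 9.

Kukushkin, N. (2020). Ordinal status games on networks. MPRA Paper 104729.

Langtry, A. (2022). Keeping up with ``The Joneses'': reference dependent choice with social comparisons. Preprint; published in \emph{American Economic Journal: Microeconomics} 15 (2023).

Moldovanu, B., A. Sela and X. Shi (2007). Contests for status. \emph{Journal of Political Economy} 115.

Morris, S. (2000). Contagion. \emph{Review of Economic Studies} 67.

Moulin, H. and J.-P. Vial (1978). Strategically zero-sum games. \emph{International Journal of Game Theory} 7.

Pavlov, G. (2013). Correlated equilibria and communication equilibria in all-pay auctions. Working paper, University of Western Ontario.

Sadler, E. and B. Golub (2021). Games on endogenous networks. arXiv:2102.01587.

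Seidman, S. (1983). Network structure and minimum degree. \emph{Social Networks} 5.

Xiao, J. (2016). Asymmetric all-pay contests with heterogeneous prizes. \emph{Journal of Economic Theory} 163.

Xu, J., Y. Zenou and J. Zhou (2022). Equilibrium characterization and shock propagation in conflict networks. \emph{Journal of Economic Theory} 206.
\par}

\section*{Proofs}

Throughout, $x_1,\dots,x_n$ are independent with laws $\mu_1,\dots,\mu_n$, and $F_j(t)=\Pr(x_j\le t)$. Let $\pi_i(x;\mu)$ be $i$'s expected payoff from playing $x$, and let $U_i(\mu)=\int\pi_i(x;\mu)\,d\mu_i(x)$. Note that $\pi_i(x;\mu)+c_ix$ is weakly increasing in $x$.

\begin{proof}[\textbf{Proof of Remark~\ref{rem:exist}}]
I use the discretisation method of Dasgupta and Maskin (1986). Fix $B>\max_iLd_i/c_i$ and $\varepsilon=B/k$. Let $\mu^\varepsilon$ be a Nash equilibrium of the finite game with actions $\{0,\varepsilon,\dots,B\}$. Deviations above $B$ are worse than zero, so they are also unprofitable.

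Take neighbours $i,j$ and an interval $I$ of length $\delta$. Whenever $x_i\in I$, agent $i$ could move to the first multiple of $\varepsilon$ strictly above $\sup I$. By \eqref{eq:slopes},
\[
w_{ij}\,\E\big[1_I(x_i)1_I(x_j)(1-\sigma(x_i,x_j))\big]\le c_i(\delta+\varepsilon).
\]
Adding the same inequality for $j$ gives
\begin{equation}\label{eq:ties}
w_{ij}\,\mu_i^\varepsilon(I)\,\mu_j^\varepsilon(I)\le(c_i+c_j)(\delta+\varepsilon).
\end{equation}
Let $\mu$ be a weak limit along a subsequence $\varepsilon\to0$. Applying \eqref{eq:ties} to small open intervals shows that neighbours have no common atom under $\mu$, so they almost surely do not tie. By \eqref{eq:slopes}, $V_i$ depends only on comparisons with neighbours. Payoffs are therefore bounded and $\mu$-almost everywhere continuous, and $U_i(\mu^\varepsilon)\to U_i(\mu)$.

If $x$ is not an atom of any $\mu_j$ and $x^\varepsilon\to x$ are multiples of $\varepsilon$, then $\pi_i(x^\varepsilon;\mu^\varepsilon)\to\pi_i(x;\mu)$. So $\pi_i(x;\mu)\le U_i(\mu)$. Approaching an atom from the right extends this inequality to all $x$. Thus $\mu$ is an equilibrium.

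Finally, the argument for \eqref{eq:ties} applies to any equilibrium of the original game, for every $\varepsilon>0$. Taking $I$ to be a point rules out common atoms.
\end{proof}

The next two lemmas concern the linear model. There $\sum_iU_i(\mu)=M-W$ for every profile, so a profile with regret $\eta$ satisfies $\sum_i\sup_x\pi_i(x;\mu)=M-W+\eta$.

\begin{lem}[Exchange]\label{lem:exchange}
Let $\mu,\mu'$ be profiles with bounded support, aggregate distributions $\nu,\nu'$ and regrets $\eta,\eta'$. For every increasing homeomorphism $\varphi$ of $[0,\infty)$,
\[
\int(\varphi(x)-x)\,d\nu'(x)+\int(\varphi^{-1}(x)-x)\,d\nu(x)\;\ge\;-\eta-\eta' .
\]
If both profiles are equilibria, then each $\mu_i'$ is a best reply to $\mu$.
\end{lem}

\begin{proof}
Draw $x\sim\mu$ and $x'\sim\mu'$ independently. Consider, for each $i$, the deviation to $\varphi(x_i')$ against $\mu$ and the deviation to $\varphi^{-1}(x_i)$ against $\mu'$. We have
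\[
\sigma(\varphi(x_i'),x_j)+\sigma(\varphi^{-1}(x_j),x_i')=1,
\]
and $w$ is symmetric. So these $2n$ deviations earn total status $2M$. None of them earns more than the corresponding supremum of $\pi_i$. Hence
\[
2M-\int\varphi\,d\nu'-\int\varphi^{-1}d\nu\;\le\;(M-W+\eta)+(M-W'+\eta'),
\]
which is the claim. If $\eta=\eta'=0$ and $\varphi$ is the identity, the two sides are equal, so every one of the deviations is optimal.
\end{proof}

For an equilibrium $\mu$, let $y_i(x)=U_i(\mu)-\pi_i(x;\mu)$. This is non-negative, has one-sided limits, and vanishes $\mu_i$-almost everywhere.

\begin{lem}[Intervals]\label{lem:window}
In equilibrium, for every $I=(a,b)$ with $0\le a<b$,
\[
\int_I(a+b-2x)\,d\nu(x)=\sum_i\mu_i(I)\,\big[y_i(a+)+y_i(b-)\big]\;\ge\;0 .
\]
\end{lem}

\begin{proof}
If $x\in I$ and $y_i(x)=0$, then
\begin{align*}
y_i(b-)&=c_i(b-x)-\sum_jw_{ij}\,\E[1_I(x_j)\,\sigma(x_j,x)],\\
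y_i(a+)&=c_i(a-x)+\sum_jw_{ij}\,\E[1_I(x_j)\,\sigma(x,x_j)].
\end{align*}
Add these, integrate over $I$ against $\mu_i$, and sum over $i$. The terms in $\sigma$ cancel because $w$ is symmetric.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:pyramid}}]
\textbf{(i)} Let $h$ be smooth with compact support in $(0,\infty)$. For small $\varepsilon>0$, the maps $\varphi(x)=x\pm\varepsilon h(x)$ are increasing homeomorphisms, and $\varphi^{-1}(x)=x\mp\varepsilon h(x)+O(\varepsilon^2)$ uniformly in $x$. Lemma~\ref{lem:exchange} gives
\begin{equation}\label{eq:test}
\Big|\int h\,d\nu'-\int h\,d\nu\Big|\le O(\varepsilon)+\frac{\eta+\eta'}{\varepsilon},
\end{equation}
where the implied constant depends only on $h$ and $c(N)$. For two equilibria, let $\varepsilon\to0$. Then $\nu=\nu'$ on $(0,\infty)$. Both have total mass $c(N)$, so $\nu=\nu'$.

\textbf{(ii)} Suppose that $\nu$ has an atom at $x_0>0$, and take $I=(x_0-3\varepsilon,x_0+\varepsilon)$. The integral in Lemma~\ref{lem:window} is at most $-2\varepsilon\,\nu\{x_0\}+4\varepsilon\,\nu(I\setminus\{x_0\})$. This is negative for small $\varepsilon$, a contradiction. So $Q(x)=\nu[0,x]$ is continuous on $[0,\infty)$.

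Integrating by parts in Lemma~\ref{lem:window} gives
\[
\frac1{b-a}\int_a^bQ(x)\,dx\ge\frac{Q(a)+Q(b)}2\qquad\text{for all }0\le a<b .
\]
It follows that $Q$ is concave. Otherwise, by continuity, there would be an interval on whose interior $Q$ lies strictly below its chord, violating this inequality. So $\nu$ has a weakly decreasing density $e$ on $(0,\infty)$. Each $\mu_i$ then has a density $g_i$ there, with $e=\sum_ic_ig_i$.

For almost every $x>0$ we have $y_i'(x)=c_i-\sum_jw_{ij}g_j(x)$. Since $y_i\ge0$, its derivative vanishes at any zero where it exists. Thus, for almost every $x>0$,
\begin{equation}\label{eq:foc}
y_i(x)=0\quad\Longrightarrow\quad\sum_jw_{ij}g_j(x)=c_i .
\end{equation}
Let $S=\{i:g_i(x)>0\}$. For almost every $x$, \eqref{eq:foc} gives $w_{SS}\,g_S(x)=c_S$, where subscripts denote restriction to $S$. Any two solutions $g,\tilde g$ of this linear system satisfy $c_S\cdot g=\tilde g^{\top}w_{SS}\,g=c_S\cdot\tilde g$. So $e(x)$ is determined by $S$, and $e$ takes fewer than $2^n$ positive values outside a null set. As $e$ is weakly decreasing with bounded support, it has the stated form.

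\textbf{(iii)} Take any equilibrium and a tier $I=(a,b)$. The density $e$ is constant on $I$, so the integral in Lemma~\ref{lem:window} is zero. Hence $y_i(a+)=y_i(b-)=0$ whenever $\mu_i(I)>0$.

For every $i$, spread the mass $\mu_i(I)$ uniformly over $I$. This leaves each $\pi_i$ unchanged outside $I$. On $I$ it replaces $\pi_i$ by the linear interpolation between $\pi_i(a+)$ and $\pi_i(b-)$. So no action earns more than the original $U_i(\mu)$, and an agent with $\mu_i(I)>0$ earns exactly this throughout $I$. The new profile is an equilibrium. Repeat for each tier.

\textbf{(iv)} For each $S$ with $w_{SS}$ singular, exclude the cost vectors for which $c_S$ lies in the range of $w_{SS}$. Each such set of vectors is a proper linear subspace.

Let $\mu,\mu'$ be equilibria with densities $g,\tilde g$. By Lemma~\ref{lem:exchange}, $y_i$ vanishes almost everywhere under both $\mu_i$ and $\mu_i'$, and so does the corresponding function for $\mu'$. Put $S=\{i:g_i(x)+\tilde g_i(x)>0\}$. Applying \eqref{eq:foc} to both equilibria gives
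\[
w_{SS}\,g_S(x)=c_S=w_{SS}\,\tilde g_S(x)\qquad\text{for almost every }x>0 .
\]
As $c$ is not excluded, $w_{SS}$ is invertible whenever $S$ is non-empty. So $g=\tilde g$ almost everywhere. The atoms at zero then agree too.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:learn}}]
Apply Lemma~\ref{lem:exchange} to an equilibrium and the given profile, with $\varphi(x)=\lambda x$ and $\lambda>1$. This gives $W\le\lambda W'+\eta\lambda/(\lambda-1)$. The infimum of the right-hand side over $\lambda$ is $(\sqrt{W'}+\sqrt\eta)^2$. Exchanging the two profiles gives the reverse bound.

As $\eta\to0$, $W'$ stays bounded, so the measures $\nu'$ are tight. By \eqref{eq:test}, every limit point equals $\nu$.

\textbf{(i)} Let $X=\{0,\varepsilon,\dots,k\varepsilon\}$, with $k=\lceil\max_id_i/(c_i\varepsilon)\rceil$. Choose distributions $\mu_i$ on $X$ and numbers $v_i$ to minimise $\sum_i(v_i+c_i\E x_i)$, subject to $v_i\ge\pi_i(x;\mu)$ for all $i$ and $x\in X$. This is a linear programme. With the $v_i$ chosen optimally, its objective is $M$ plus the regret in the finite game on $X$. By Nash's theorem, any solution is therefore an equilibrium of that game. Rounding a deviation up to $X$ costs $i$ at most $c_i\varepsilon$, and deviations above $k\varepsilon$ are no better than zero. So $\eta\le\varepsilon c(N)$.

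\textbf{(ii)} Let $\mu_i$ be the empirical distribution of $i$'s past actions, so that the spending $W'$ of the profile $\mu$ is time-averaged spending. Average realised payoffs sum to $M-W'$. The average payoff from a constant action $x$ would have been $\pi_i(x;\mu)$. So the regret of $\mu$ is the sum of the agents' average regrets, and it tends to zero.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:private}}]
Choose $B$ with $C_i(B,\theta)>d_i$ for all $i$ and $\theta$. Actions of $B$ or more are strictly dominated by zero. Against any strategies, type $\theta$ of agent $i$ maximises $R_i(x)-C_i(x,\theta)$, where $R_i(x)=\sum_jw_{ij}\E\sigma(x,x_j)$. By strictly decreasing differences, every best reply of a higher type is at least as large as every best reply of a lower type. Hence only countably many types have more than one best reply. So any equilibrium is pure and weakly increasing, up to null sets.

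\textbf{Uniqueness.} Take two equilibria. Let each agent play her strategy from the second against the first, and her strategy from the first against the second. As in Lemma~\ref{lem:exchange}, these $2n$ deviations earn total status $2M$, and their total cost is that of the two equilibria together. Their total payoff thus equals the total equilibrium payoff, so each is optimal. Best replies are unique for almost every type, so the equilibria coincide.

\textbf{Existence.} Athey (2001, Theorem 1) shows that a Bayesian game with finitely many actions, bounded payoffs, one-dimensional types with a bounded joint density, and single crossing of expected payoffs in own action and type has a pure equilibrium in weakly increasing strategies. Apply this with actions $\{0,B/k,\dots,B\}$. By Helly's selection theorem, a subsequence of these equilibria converges pointwise to a profile $\xi$. Total expected payoff is $M-\sum_i\E C_i$, so it converges to its value under $\xi$.

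Let $x<B$ not be an atom of any agent's action under $\xi$. By playing a nearby grid point, type $\theta$ secures a payoff that converges to $R_i(x)-C_i(x,\theta)$, with $R_i$ computed under $\xi$. Approaching atoms from the right, the limit inferior of her equilibrium payoff is at least $\sup_x\{R_i(x)-C_i(x,\theta)\}$. Equilibrium payoffs are non-negative. By Fatou's lemma, the expectations of these suprema therefore sum to at most the total payoff under $\xi$. So almost every type is playing a best reply.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:tax}}]
\textbf{(i)} Let $x^0(p)$ maximise $f(x)-px$. Lower consumption is strictly dominated by $x^0(p)$. The map $k_p(x)=v(p)-f(x)+px$ is an increasing homeomorphism from $[x^0(p),\infty)$ onto $[0,\infty)$. With $z_i=k_p(x_i)$,
\[
c_i\,(u_i-v(p))=\sum_jw_{ij}\,\sigma(z_i,z_j)-c_iz_i .
\]
This is the linear model, and it does not depend on $p$.

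\textbf{(ii)} Fix an equilibrium in the variables $z_i$. A tax of $r$ per unit costs each agent $v(p)-v(p+r)\le r\,x^0(p)$. The rebate is $r\bar x(r)$, where $\bar x(r)=\frac1n\sum_i\E k_{p+r}^{-1}(z_i)$. The $z_i$ are bounded, so $\bar x$ is continuous at $0$. Neighbours do not tie, so some $z_i$ is positive with positive probability. Hence $\bar x(0)>x^0(p)$, and the rebate exceeds the loss for small $r$.
\end{proof}

The next two lemmas hold in the general model. They give the two sides of Theorem~\ref{thm:cohesion}.

\begin{lem}[Every equilibrium is a deterrent]\label{lem:order}
In any equilibrium there is an ordering $\prec$ such that $\sum_{j\succ i}w_{ij}F_j(t)\le c_it$ for all $i$ and all $t\ge0$.
\end{lem}

\begin{proof}
Let $\ell_i$ be the lowest point in the support of $\mu_i$. Order the agents by increasing $\ell_i$. Among those with the same $\ell_i$, put first the agents who have an atom there. Neighbours have no common atom, so every neighbour $j\succ i$ has $x_j>\ell_i$ almost surely. The claim is then trivial for $t<\ell_i$.

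Let $\ell_i\le t<t'$. Choose best replies $x^k\ge\ell_i$ of agent $i$ with $x^k\to\ell_i$. For large $k$ we have $x^k<t'$, and moving from $x^k$ to $t'$ is not profitable. So by \eqref{eq:slopes},
\[
\sum_{j\succ i}w_{ij}\Pr(x^k<x_j\le t)\le c_i(t'-x^k)\le c_it' .
\]
Let $k\to\infty$ and then $t'\downarrow t$.
\end{proof}

\begin{lem}[Decay]\label{lem:decay}
In any equilibrium, for all $a\ge0$ and $s,\delta>0$,
\[
\int_a^{a+\delta}\Phi(t)\,dt\;\le\;(L+1)\,\delta\,\tau(s)+Ls\,\Phi(a).
\]
\end{lem}

\begin{proof}
Both sides are right-continuous in $a$, so assume that $a$ is not an atom of $\nu$. Let $D$ attain $\tau(s)$, and let $R=N\setminus D$. Every non-empty subset of $R$ has cohesion at most $s$. By repeatedly removing an agent who attains the minimum in the definition of cohesion, we can order $R$ so that
\begin{equation}\label{eq:peel}
\sum_{j\in R:\,j\succ i}w_{ij}\le s\,c_i\qquad\text{for every }i\in R .
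\end{equation}

Consider the following deviation by an agent $i\in R$: whenever $x_i>a$, she plays $\max\{a,x_i-\delta\}$ instead. This saves her $c_i\int_a^{a+\delta}\Pr(x_i>t)\,dt$. Up to null events, it changes her comparison with a neighbour $j$ only on the event
\[
A_{ij}=\{a<x_j<x_i\le x_j+\delta\}.
\]
The deviation is not profitable. Using the upper bound in \eqref{eq:slopes} and summing over $R$,
\begin{equation}\label{eq:down}
\sum_{i\in R}c_i\int_a^{a+\delta}\Pr(x_i>t)\,dt\;\le\;L\sum_{i\in R}\sum_{j\in N}w_{ij}\Pr(A_{ij}).
\end{equation}

First take $j\in D$. By raising her consumption by any $\delta'>\delta$, agent $j$ would turn a defeat by $i$ into a victory on the event $A_{ij}$. This is not profitable, so $\sum_{i\in R}w_{ij}\Pr(A_{ij})\le c_j\delta$. The terms with $j\in D$ in the double sum therefore total at most $\delta\tau(s)$.

Next take $i\prec j$, both in $R$. The events $A_{ij}$ and $A_{ji}$ are disjoint, and both imply $x_i>a$. By \eqref{eq:peel}, the terms with $j\in R$ total at most $s\sum_{i\in R}c_i\Pr(x_i>a)\le s\Phi(a)$.

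So the left-hand side of \eqref{eq:down} is at most $L\delta\tau(s)+Ls\Phi(a)$. The agents in $D$ contribute at most a further $\delta\tau(s)$ to $\int_a^{a+\delta}\Phi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cohesion}}]
\textbf{Lower bounds.} Fix $t\ge0$ and $q\in(0,1)$, and let $D_q=\{j:F_j(t)<q\}$. Suppose that a group $S$ misses $D_q$. Let $i$ be its first member in the ordering of Lemma~\ref{lem:order}. Then $q\sum_{j\in S}w_{ij}\le c_it$, so $\kappa(S)\le t/q$. Hence $c(D_q)\ge\tau(t/q)$, and
\[
\Phi(t)=\int_0^1c(D_q)\,dq\;\ge\;\int_0^1\tau(t/q)\,dq .
\]
Since $\tau$ is weakly decreasing, the range $q\ge\frac12$ gives $\Phi(t)\ge\frac12\tau(2t)$. Integrating the display over $t$ gives $W\ge\int_0^1qT\,dq=T/2$.

\textbf{Upper bounds.} Take $\delta=2Ls$ in Lemma~\ref{lem:decay}. Since $\Phi$ is weakly decreasing,
\[
\Phi(a+2Ls)\le(L+1)\tau(s)+\tfrac12\Phi(a).
\]
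Iterating from $\Phi(0)\le c(N)$ gives the upper bound in \eqref{eq:dist}.

Now take $a=Ls$ and $\delta=5Ls$, and divide by $s$:
\[
\frac1s\int_{Ls}^{6Ls}\Phi(t)\,dt\;\le\;5L(L+1)\,\tau(s)+L\,\Phi(Ls).
\]
Integrate over $s\in(0,\infty)$. By Tonelli's theorem the left-hand side becomes $W\ln6$. The right-hand side becomes $5L(L+1)T+W$. As $W$ is finite,
\[
W\le\frac{5L(L+1)}{\ln6-1}\,T\le13L^2T .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Remark~\ref{rem:cascade}}]
Every subgraph of a tree has a vertex of degree at most one, so no group has cohesion above $1$.

Let $q=2k$. Let $I_1,\dots,I_k$ be consecutive intervals starting at zero, with lengths $|I_k|=1$ and $|I_h|=1-|I_{h+1}|/q$. All these lengths lie in $[\frac12,1]$. An agent at height $h$ has density $1$ on $I_h$ and density $1/q$ on $I_{h+1}$, ignoring intervals that do not exist. Leaves, at height $0$, put their remaining mass at zero.

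For $x>0$, the payoff of an agent at height $h$ has slope $-1$ below $I_{h-1}$, slope $q-1$ on $I_{h-1}$, slope $0$ on $I_h\cup I_{h+1}$, and negative slope thereafter. For $h\le1$ the flat part starts at zero, so her strategy is optimal. For $h\ge2$ her payoff tends to $0$ as $x\downarrow0$ and equals $0$ at $x=0$. Her payoff on the flat part is
\[
q|I_{h-1}|-\sum_{l<h}|I_l|\;\ge\;k-(k-1)>0 .
\]
So the profile is an equilibrium. The root consumes in $I_k$, which starts at or above $(k-1)/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:deter}}]
Lemma~\ref{lem:order} gives $K\le W$. For the other bound, take any deterrent, independent of the equilibrium draws. Consider the deviation by each agent $j$ to $2z_j$, and count only her victories over agents $i\prec j$. By \eqref{eq:deter}, the total status from these deviations is at least
\[
\sum_i\sum_{j\succ i}w_{ij}\big(1-\Pr(z_j\le x_i/2)\big)\;\ge\;M-\sum_ic_i\E x_i/2=M-W/2 .
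\]
No deviation is profitable, so $M-W/2-2\sum_jc_j\E z_j\le M-W$. Thus $W\le4K$.

If $w'\ge w$ entrywise, every deterrent for $w'$ is also a deterrent for $w$. Therefore $W(w')\ge K(w')\ge K(w)\ge W(w)/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:friends}}]
Let $x'$ be an independent copy of $x$. Almost surely, $x_i$ and $x_i'$ are both best replies, so they give $i$ the same expected payoff. By \eqref{eq:slopes},
\begin{equation}\label{eq:between}
\sum_jw_{ij}\Pr(x_i'<x_j<x_i)\le c_i\,\E(x_i-x_i')^+\le c_i\,\E x_i .
\end{equation}
For neighbours $i$ and $j$, the event $\{x_j<x_i,\ x_i'<x_j'\}$ has probability $p_{ij}(1-p_{ij})$. On this event, almost surely either $x_i'<x_j<x_i$ or $x_j<x_i'<x_j'$. Relabelling the copies,
\[
p_{ij}(1-p_{ij})\le\Pr(x_i'<x_j<x_i)+\Pr(x_j'<x_i<x_j).
\]
(This is a classical inequality for rank statistics; compare Birnbaum and Klose, 1957.) Multiply by $w_{ij}$, sum over links, and apply \eqref{eq:between}.
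\end{proof}

\end{document}
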